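\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\pp{\partial^{\R}}
\def\ip{\operatorname{Int}^{\R}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\numberwithin{equation}{section}

\subjclass[2020]{Primary: 37B40. Secondary: 54F45.}
\keywords{Topological flows, flow-generated entropy, Cantor staircase function, small flow boundary property, mean dimension.}

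\begin{document}

\title[Cantor Staircases on a Single Flow-Box]{Cantor Staircases on a Single Flow-Box and Small Flow-Generated Entropy Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downarowicz, Gutman and Liu proved that the time-discretizations of a flow with the small flow boundary property (SFBP) have factors of arbitrarily small flow-generated entropy separating any two given points, and are inverse limits of factors of finite flow-generated entropy. We give a short proof, valid for every fixed-point free flow. The required dynamical Cantor staircase function is the classical Cantor function composed with a distance function on one flow-box.

Furthermore, we give a direct proof of their criterion for a time-discretization of an SFBP flow to have the small boundary property. The argument shows that every SFBP flow has vanishing mean dimension, which they left open.
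\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shub and Weiss (\cite{SW91}) asked when the entropy of a topological dynamical system can be lowered by passing to a factor. Their work led to the \textit{small boundary property} (SBP), which requires a basis of open sets whose boundaries are null for all invariant measures. A system with SBP has mean dimension zero (\cite{LW00}), and its points are separated by factors of arbitrarily small entropy (\cite{Lin99}). For fixed-point free flows, Burguet (\cite{Bur19}) formulated a counterpart in terms of cross-sections, the \textit{small flow boundary property} (SFBP). Gutman and Shi (\cite{GS22}) established it for finite-dimensional fixed-point free flows with countably many periodic orbits.

Recently Downarowicz, Gutman and Liu (\cite{DGL26}) studied the small entropy factors of the time-$\tau$ map $(X,\tau)$ of a flow $(X,\R)$. To a factor map $\pi:(X,\tau)\to(Y,T)$ they attach the \textit{flow-generated entropy}
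\[
h_\R(\pi):=\sup_{\mu\in\PP_\R(X)}h_{\pi_*\mu}(T),
\]
the supremum being taken over the flow-invariant Borel probability measures. Their main result, \cite[Theorem~3]{DGL26}, is the following statement for flows with SFBP. Such flows are fixed-point free by definition, and this is all that our proof needs.

\begin{maintheorem}\label{thm:A}
Let $(X,\R)$ be a fixed-point free topological flow and let $\tau\in\R$.
\begin{enumerate}
\item For all distinct $w,w'\in X$ and all $\delta>0$ there is a factor map $\pi:(X,\tau)\to(Y,T)$ with $\pi(w)\ne\pi(w')$ and $h_\R(\pi)<\delta$.
\item There are compatible factor maps $\pi_n:(X,\tau)\to(W_n,T_n)$ with $h_\R(\pi_n)<\infty$ which induce an isomorphism of $(X,\tau)$ onto $\varprojlim(W_n,T_n)$.
\end{enumerate}
\end{maintheorem}

As in \cite{DGL26}, the factor is obtained by sampling a \textit{dynamical Cantor staircase function}: a continuous function which separates $w$ from $w'$ and is almost surely dyadic-valued for every flow-invariant measure. In \cite{DGL26} this function has the form $\min\{f(x),g(t)\}$ in flow-box coordinates $(t,x)$. The function $f$ must then be a staircase on the cross-section, and producing it takes most of the work: SFBP, counting orbit capacities, seamless families of open sets and an infinite inductive construction. We use instead
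\begin{equation}\label{eq:formula}
\Theta(tx)=D\Bigl(\frac{|t|+d(x,w)}{\epsilon}\Bigr),
\end{equation}
where $D$ is the classical Cantor function. The argument of $D$ moves at constant speed along orbits, so its distribution has bounded density under every flow-invariant measure. No information about the cross-section is required.

The other results of \cite{DGL26} on SFBP flows concern SBP and mean dimension. We give a direct proof of \cite[Theorem~1]{DGL26}:

\begin{maintheorem}\label{thm:B}
Let $(X,\R)$ have SFBP and let $\tau\in\R$. Then $(X,\tau)$ has SBP if and only if it is aperiodic.
\end{maintheorem}

The original proof is a brief deduction from three substantial results: Burguet's suspension model (\cite{Bur19}), Lindenstrauss' theorem on finite-dimensional systems (\cite{Lin95}), and the characterization of SBP by zero-dimensional extensions (\cite{KS20}). We replace all three by one perturbation lemma and Baire's theorem. The same argument applies to the product of $(X,1)$ with an irrational rotation. This removes from \cite[Theorem~2]{DGL26} the hypothesis that some time-discretization be aperiodic, and settles a problem stated in the introduction of that paper:

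\begin{maintheorem}\label{thm:C}
Every topological flow with SFBP satisfies $\mdim(X,\R)=0$.
\end{maintheorem}

No result of \cite{DGL26} is used below, but several ideas come from there: the use of the Cantor function, the sampling map, the summation of entropy over dyadic levels, and the passage from separation of points to an inverse limit. What is new in the proof of Theorem~\ref{thm:A} is formula \eqref{eq:formula} together with Lemma~\ref{lem:density}. In Section~\ref{sec:SBP}, the idea of putting a boundary in general position with its own iterates is that of Kulesza (\cite{Kul95}) and Lindenstrauss (\cite{Lin95}). Obtaining SBP from the zero sets of generic functions goes back to \cite{Lin99} (see also \cite{EN24}), and cutting off near a small boundary to \cite{LW00}. Multiplying by an irrational rotation to gain SBP is a standard device in the theory of entropy structures (see \cite{Dow11}).

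\section{Preliminaries}

\subsection{Dynamical systems}
A \textbf{topological flow} $(X,\R)$ is a continuous action $(t,x)\mapsto tx$ of $\R$ on a nonempty compact metric space $(X,d)$. It is \textbf{fixed-point free} if no orbit is a single point. For $I\subset\R$ and $A\subset X$ we write $IA:=\{tx:t\in I,\ x\in A\}$.

A \textbf{t.d.s.}\ $(Y,T)$ is a homeomorphism of a compact metric space. It is \textbf{aperiodic} if $T^ny\neq y$ for all $y\in Y$ and $n\ge1$. The \textbf{$\tau$-discretization} $(X,\tau)$ of a flow is the t.d.s.\ $x\mapsto\tau x$. A \textbf{factor map} is a continuous equivariant surjection. The sets of invariant Borel probability measures are denoted by $\PP_\R(X)$ and $\PP_T(Y)$. A Borel set is \textbf{null} for a given action if every invariant probability measure of that action vanishes on it.

\subsection{Cross-sections and flow-boxes}
A closed set $S\subset X$ is a \textbf{closed cross-section with injectivity time $\eta>0$} if $(t,x)\mapsto tx$ is injective on $[-\eta,\eta]\times S$. By compactness this map is then a homeomorphism onto the \textbf{flow-box} $[-\eta,\eta]S$. The next lemma is classical and due to Whitney (\cite{Whi33}). We recall the proof for completeness.

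\begin{lem}\label{lem:box}
If $w\in X$ is not a fixed point, then some closed cross-section containing $w$ has a flow-box which is a neighborhood of $w$.
\end{lem}

\begin{proof}
Choose $a>0$ with $aw\ne w$ and put $\psi(z):=\int_0^a d(sz,w)\,ds$. The derivative
$\frac{d}{dt}\psi(tz)=d((t+a)z,w)-d(tz,w)$
is positive near $(t,z)=(0,w)$. So there are $\eta>0$ and a closed neighborhood $U$ of $w$ such that $t\mapsto\psi(tz)$ is strictly increasing on $[-2\eta,2\eta]$ for all $z\in U$. Hence $S:=\{x\in U:\psi(x)=\psi(w)\}$ has injectivity time $\eta$. Take $0<\zeta\le\eta$ with $[-\zeta,\zeta]w\subset\Int U$. Every $z$ near $w$ satisfies $[-\zeta,\zeta]z\subset U$ and $\psi((-\zeta)z)<\psi(w)<\psi(\zeta z)$. By the intermediate value theorem, $z\in[-\zeta,\zeta]S$.
\end{proof}

\subsection{Measure-theoretic entropy and sampling}
Put $\varphi(s):=-s\log s$, with the natural logarithm and $\varphi(0)=0$. If a Borel map $\Theta$ on $X$ takes only countably many values outside a set of $\mu$-measure zero, let
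\[
H_\mu(\Theta):=\sum_v\varphi\bigl(\mu\{\Theta=v\}\bigr).
\]
Otherwise let $H_\mu(\Theta):=\infty$.

Fix $\tau\in\R$. A continuous map $\Theta=(\Theta_1,\dots,\Theta_n):X\to[0,1]^n$ has the \textbf{sampling map}
\[
\pi_\Theta(x):=\bigl(\Theta((k\tau)x)\bigr)_{k\in\Z}.
\]
This is a factor map from $(X,\tau)$ onto the shift on $\pi_\Theta(X)\subset([0,1]^n)^\Z$. If $\mu\in\PP_\R(X)$ and $H_\mu(\Theta)<\infty$, then the zero coordinate defines a countable generator for $(\pi_\Theta)_*\mu$, of Shannon entropy $H_\mu(\Theta)\le\sum_iH_\mu(\Theta_i)$. By the Kolmogorov--Sinai theorem (\cite[Theorem~4.2.2]{Dow11}), the entropy of a measure-preserving system is at most the Shannon entropy of any countable generator. Therefore
\begin{equation}\label{eq:KS}
h_\R(\pi_\Theta)\le\sum_{i=1}^n\ \sup_{\mu\in\PP_\R(X)}H_\mu(\Theta_i).
\end{equation}

\section{Small flow-generated entropy factors}\label{sec:factors}

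In this section we prove Theorem~\ref{thm:A}. Throughout, $(X,\R)$ is a fixed-point free flow.

\subsection{A distance function on a flow-box}
Fix distinct $w,w'\in X$. Let $S\ni w$ be a cross-section as in Lemma~\ref{lem:box}, with injectivity time $\eta$ and flow-box $B:=[-\eta,\eta]S$. Define $r:X\to[0,\infty]$ by
\[
r(tx):=|t|+d(x,w)\quad\text{for }|t|\le\eta,\ x\in S,
\qquad r:=\infty\quad\text{on }X\setminus B.
\]
The restriction of $r$ to $B$ is continuous and vanishes only at $w$.

\begin{lem}\label{lem:density}
For every $\mu\in\PP_\R(X)$ and every Borel set $E\subset[0,\eta/2]$,
\[
\mu\{r\in E\}\le\frac2\eta\Leb(E).
\]
\end{lem}

\begin{proof}
For $z\in X$ let $R_z:=\{s\in[0,\eta]:r(sz)\in E\}$. Given $s,s'\in R_z$, write $sz=tx$ and $s'z=t'x'$ with $x,x'\in S$ and $|t|,|t'|\le\eta/2$. Then $x'=bx$, where $b:=(s'-t')-(s-t)$ satisfies $|b|\le2\eta$. Thus $(b/2)x=(-b/2)x'$, and injectivity gives $b=0$ and $x=x'$. So neither $x$ nor $s_0:=s-t$ depends on $s\in R_z$, and
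\[
R_z\subset\{s\in\R:|s-s_0|+d(x,w)\in E\}.
\]
Hence $\Leb(R_z)\le2\Leb(E)$. By invariance and Fubini's theorem,
\[
\eta\,\mu\{r\in E\}=\int_X\Leb(R_z)\,d\mu(z)\le2\Leb(E).\qedhere
\]
\end{proof}

\subsection{Dynamical Cantor staircase functions}
Let $D:[0,\infty]\to[0,1]$ be the classical Cantor function, extended by the value $1$ on $[1,\infty]$. It is continuous and $D(0)=0$. For $j\ge1$, each of the $2^{j-1}$ values $p/2^j$, with $p$ odd and $0<p<2^j$, is taken exactly on an interval of length $3^{-j}$. These intervals have total length $\sum_j2^{j-1}3^{-j}=1$.

\begin{prop}\label{prop:staircase}
Let $\Theta_\epsilon:=D(r/\epsilon)$ and $c:=2\epsilon/\eta$. For all sufficiently small $\epsilon>0$:
\begin{enumerate}
\item $\Theta_\epsilon$ is continuous on $X$, $\Theta_\epsilon(w)=0$ and $\Theta_\epsilon(w')=1$;
\item for every $\mu\in\PP_\R(X)$, the function $\Theta_\epsilon$ is $\mu$-almost surely dyadic-valued, and $H_\mu(\Theta_\epsilon)\le c\log(27e/c)$.
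\end{enumerate}
\end{prop}

\begin{proof}
(1) The compact sets $K_\epsilon:=\{r\le\epsilon\}$ decrease to $\{w\}$ as $\epsilon\downarrow0$. So for small $\epsilon$ we have $K_\epsilon\subset(\Int B)\setminus\{w'\}$. The function $\Theta_\epsilon$ is continuous on $\Int B$ and equals $1$ on $X\setminus K_\epsilon$, and these two open sets cover $X$. Also $\Theta_\epsilon(w)=D(0)=0$.

(2) Assume $c\le1$, that is, $\epsilon\le\eta/2$. For a Borel set $E\subset[0,1)$ we have $D^{-1}(E)\subset[0,1)$, so Lemma~\ref{lem:density} gives
\[
\mu\{\Theta_\epsilon\in E\}=\mu\{r\in\epsilon D^{-1}(E)\}\le c\Leb\bigl(D^{-1}(E)\bigr).
\]
Consequently the non-dyadic values have total mass zero, each value $p/2^j$ as above has mass at most $c\,3^{-j}$, the value $0$ has mass zero, and the value $1$ has mass at least $1-c$. Since $\varphi$ increases on $[0,1/3]$ and $\varphi(s)\le1-s$,
\[
H_\mu(\Theta_\epsilon)\le c+\sum_{j\ge1}2^{j-1}\varphi(c\,3^{-j})
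=c+c\log\frac1c+3c\log3,
\]
where we used $\sum_jj\,2^{j-1}3^{-j}=3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}
(1) Take $\epsilon$ so small that Proposition~\ref{prop:staircase} applies and $c\log(27e/c)<\delta$. The zero coordinate of $\pi:=\pi_{\Theta_\epsilon}$ separates $w$ from $w'$, and $h_\R(\pi)<\delta$ by \eqref{eq:KS}.

(2) Consider all continuous $\Theta:X\to[0,1]$ such that $H_\mu(\Theta)\le1$ for every $\mu\in\PP_\R(X)$. By Proposition~\ref{prop:staircase}, the open sets $\{(x,x'):\Theta(x)\neq\Theta(x')\}$ cover the complement of the diagonal in $X\times X$. That space is second countable, so some sequence $\Theta_1,\Theta_2,\dots$ of these functions separates the points of $X$.

Let $\pi_n$ be the sampling map of $(\Theta_1,\dots,\Theta_n)$, and let $(W_n,T_n)$ be its image. Then $h_\R(\pi_n)\le n$ by \eqref{eq:KS}. Deleting the last component gives factor maps $W_{n+1}\to W_n$ compatible with the $\pi_n$. The induced map $X\to\varprojlim W_n$ is continuous, equivariant and injective. It is onto because, for $(y_n)\in\varprojlim W_n$, the sets $\pi_n^{-1}(y_n)$ are nonempty, compact and nested. As $X$ is compact, it is an isomorphism.
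\end{proof}

\begin{rem}
Theorem~\ref{thm:A} applies, for example, to the unit suspension of the shift on $[0,1]^\Z$. This flow has positive mean dimension and therefore, by Theorem~\ref{thm:C}, does not have SFBP.
\end{rem}

\section{SBP and SFBP}\label{sec:SBP}

In this section, which is independent of Section~\ref{sec:factors}, we prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\subsection{The small boundary property}
The \textbf{orbit capacity} of a closed subset $C$ of a t.d.s.\ $(Y,T)$ is
\[
\ocap(C):=\sup_{\mu\in\PP_T(Y)}\mu(C).
\]
For closed sets this agrees with the usual definition by frequencies of visits. The system has \textbf{SBP} if every point has arbitrarily small neighborhoods $V$ with $\ocap(\partial V)=0$. We will use the standard fact that, for closed sets,
\begin{equation}\label{eq:usc}
C_n\downarrow C\quad\Longrightarrow\quad\ocap(C_n)\to\ocap(C).
\end{equation}
Indeed, choose $\mu_n\in\PP_T(Y)$ with $\mu_n(C_n)>\ocap(C_n)-1/n$. Any weak* accumulation point $\mu$ satisfies $\mu(C_j)\ge\lim_n\ocap(C_n)$ for every $j$, and hence $\mu(C)\ge\lim_n\ocap(C_n)$.

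\subsection{The small flow boundary property}
Let $S$ be a closed cross-section with injectivity time $\eta$. Its \textbf{flow interior} and \textbf{flow boundary} are
\[
\ip S:=S\cap\Int([-\eta,\eta]S),\qquad\pp S:=S\setminus\ip S.
\]
Since the flow-box is homeomorphic to $[-\eta,\eta]\times S$, the following facts are immediate.
\begin{itemize}
\item If $x\in\ip S$, then the sets $[-\zeta,\zeta]S'$, where $0<\zeta\le\eta$ and $S'$ is a closed neighborhood of $x$ in $S$, form a neighborhood basis at $x$ in $X$. In particular $x\in\ip S'$, and $\ip S$ does not depend on $\eta$.
\item If $V\subset S$ is closed, then $\ip V=S\cap\Int([-\eta,\eta]V)$ is open in $S$, and $\pp V$ is closed.
\end{itemize}

\begin{defn}[\cite{Bur19}]
The cross-section $S$ has a \textbf{small flow boundary} if $[-\eta,\eta]\pp S$ is null for the flow. A fixed-point free flow has \textbf{SFBP} if, whenever $S'$ is a closed cross-section and $x\in\ip S'$, there is a closed set $V\subset S'$ with a small flow boundary such that $x\in\ip V$.
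\end{defn}

\subsection{Zero sets of generic functions}
In this subsection $(X,\R)$ has SFBP. Fix $\tau\ne0$, $m\in\{0,1\}$ and $\alpha\in\T^m$, where $\T=\R/\Z$ and $\T^0$ is a point. Put
\[
Y:=X\times\T^m,\qquad T(x,\theta):=(\tau x,\theta+\alpha),\qquad k:=m+2.
\]
Orbit capacities refer to $(Y,T)$, and spaces of continuous maps carry the supremum norm.

\begin{lem}\label{lem:null}
If $V$ has a small flow boundary, then $(\R\,\pp V)\times\T^m$ is null for $T$.
\end{lem}

\begin{proof}
The flow-invariant set $N:=\R\,\pp V$ is a countable union of translates of a compact set which is null for the flow. Let $\nu$ be the $X$-marginal of a measure in $\PP_T(Y)$. Then $\bar\nu:=\int_0^1(s\tau)_*\nu\,ds$ is flow-invariant, so $\nu(N)=\bar\nu(N)=0$.
\end{proof}

\begin{lem}\label{lem:perturb}
Every point of $Y$ has arbitrarily small compact neighborhoods $A$ such that, for all $\epsilon>0$, the set
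\[
\mathcal O(A,\epsilon):=\{F\in C(A,\R^k):\ocap(F^{-1}(0))<\epsilon\}
\]
is open and dense in $C(A,\R^k)$.
\end{lem}

\begin{proof}
Given $(x_0,\theta_0)\in Y$, use Lemma~\ref{lem:box} to find a closed cross-section $S_0$ with $x_0\in\ip S_0$. Let $S\subset\ip S_0$ be a small closed neighborhood of $x_0$ in $S_0$, let $\zeta>0$ be small, and let $Q$ be a small closed arc centered at $\theta_0$ (a point if $m=0$). Put $A:=([-\zeta,\zeta]S)\times Q$. We identify $A$ with $S\times J$, where $J:=[-\zeta,\zeta]\times Q$ is a cube of dimension $k-1$.

If $F\in\mathcal O(A,\epsilon)$, then by \eqref{eq:usc} we have $\ocap\{|F|\le\kappa\}<\epsilon$ for some $\kappa>0$. Every map within $\kappa$ of $F$ has its zeros in this set. Thus $\mathcal O(A,\epsilon)$ is open.

For density, fix $F\in C(A,\R^k)$ and $\delta>0$. Apply SFBP to small balls of $S_0$ centered at points of $S$. By compactness we obtain closed sets $V_1,\dots,V_l\subset S_0$ with small flow boundaries which cover $S$, and points $x_i\in S\cap V_i$, such that
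\[
|F(x,u)-F(x_i,u)|<\delta\qquad(x\in S\cap V_i,\ u\in J).
\]
Choose continuous maps $\gamma_i:J\to\R^k\setminus\{0\}$ within $\delta$ of $F(x_i,\cdot)$. To do so, approximate by a polynomial map, whose image has measure zero since $\dim J<k$, and subtract a small vector lying outside the image.

Let $Z:=S\cap\bigcup_i\pp V_i$. For $x\in S$ let $i(x)$ be the least $i$ with $x\in V_i$. The function $i(\cdot)$ is locally constant on $S\setminus Z$, because each $V_i$ is closed and each $\ip V_i$ is open in $S_0$. By Lemma~\ref{lem:null} and \eqref{eq:usc}, for some $\kappa>0$ the set
\[
L:=\{x\in S:d(x,Z)\le\kappa\}\times J
\]
has $\ocap(L)<\epsilon$; here $d(x,\emptyset)=\infty$. Put $\chi(x):=\min\{1,d(x,Z)/\kappa\}$ and
\[
G(x,u):=(1-\chi(x))F(x,u)+\chi(x)\gamma_{i(x)}(u).
\]
Then $|G(x,u)-F(x,u)|\le2\delta\chi(x)$. This shows that $\|G-F\|_\infty\le2\delta$ and that $G$ is continuous at the points of $Z\times J$. At the other points continuity is clear. Outside $L$ we have $G(x,u)=\gamma_{i(x)}(u)\ne0$, so $G\in\mathcal O(A,\epsilon)$.
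\end{proof}

\begin{prop}\label{prop:SBP}
If $(Y,T)$ is aperiodic, then it has SBP.
\end{prop}

\begin{proof}
Fix integers $0\le n_1<\dots<n_k$. By aperiodicity and compactness, $Y$ is covered by finitely many sets $A$ as in Lemma~\ref{lem:perturb} for which $T^{n_1}A,\dots,T^{n_k}A$ are pairwise disjoint. For each of them the bounded linear map
\[
C(Y,\R)\to C(A,\R^k),\qquad f\mapsto(f\circ T^{n_1},\dots,f\circ T^{n_k})|_A,
\]
is onto by Tietze's theorem, and hence open. So the preimage of $\mathcal O(A,1/q)$ is open and dense for every $q\ge1$. Intersect these preimages over all $q$, all $A$ in the cover and all tuples $(n_j)$. By Baire's theorem, the result is a dense set $\mathcal G\subset C(Y,\R)$.

Let $f\in\mathcal G$, $C:=f^{-1}(0)$ and $\mu\in\PP_T(Y)$. By construction $\mu(\bigcap_{j=1}^kT^{-n_j}C)=0$ for every tuple. Hence $\sum_{n\ge0}\mathbf 1_{T^{-n}C}\le k-1$ almost everywhere, and integration gives $\mu(C)=0$.

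Now let $U$ be an open neighborhood of $y\in Y$. The conditions $f(y)>0$ and $f|_{Y\setminus U}<0$ define a nonempty open subset of $C(Y,\R)$, so some $f\in\mathcal G$ satisfies them. Then $V:=\{f>0\}$ is open, $y\in V\subset U$, and $\partial V\subset f^{-1}(0)$ is null.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:B} and \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $(X,\tau)$ is aperiodic, then $\tau\ne0$, and Proposition~\ref{prop:SBP} with $m=0$ gives SBP.

Conversely, suppose that $x$ is periodic for $(X,\tau)$. Then so is every point of the orbit $\R x$, which is connected and contains a point $x'\ne x$. The boundary of any neighborhood of $x$ omitting $x'$ meets $\R x$. It therefore contains a periodic point, which is an atom of a $\tau$-invariant measure. So SBP fails.
\end{proof}

We recall the definition of mean dimension. For a compact metric space $(Y,\rho)$, let $\Widim_\epsilon(Y,\rho)$ be the least covering dimension of a compact metrizable space receiving a continuous map from $Y$ whose fibers have diameter less than $\epsilon$. For a t.d.s.\ put $\rho_N(y,y'):=\max_{0\le n<N}\rho(T^ny,T^ny')$ and
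\[
\mdim(Y,T):=\sup_{\epsilon>0}\lim_{N\to\infty}\frac{\Widim_\epsilon(Y,\rho_N)}{N}.
\]
The mean dimension of a flow (\cite{GJ20}) is given by the same formula with the metrics $d_N(x,x'):=\max_{t\in[0,N]}d(tx,tx')$. We use the theorem of Lindenstrauss and Weiss that every t.d.s.\ with SBP has mean dimension zero (\cite[Theorem~5.4]{LW00}).

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $\tau=1$, $m=1$ and $\alpha$ irrational. Then $(Y,T)$ is aperiodic, so it has SBP by Proposition~\ref{prop:SBP}, and $\mdim(Y,T)=0$. Let $\rho$ be the maximum of $d$ and the usual metric on $\T$.

Given $\epsilon>0$, choose $\epsilon'>0$ so that $d(x,x')<\epsilon'$ implies $d(tx,tx')<\epsilon$ for all $t\in[0,1]$. Then $\rho_N((x,0),(x',0))<\epsilon'$ implies $d_N(x,x')<\epsilon$. Restricting maps from $Y$ to $X\times\{0\}$, we obtain
\[
\Widim_\epsilon(X,d_N)\le\Widim_{\epsilon'}(Y,\rho_N)=o(N).
\]
Hence $\mdim(X,\R)=0$.
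\end{proof}

\end{document}
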